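\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ep}{\mathrm e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\EN}{\mathbb E_N}

\title[Error terms for factorial valuations]{Uniform error terms for the weighted distribution of factorial prime valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ma proved that, for fixed $h,c,a,b$, the primes $n^a<p\le n^b$ with $v_p(n!)\equiv c\pmod h$ account for a proportion $(b-a)/h+o(1)$ of $\log(n!)$. We prove this formula with an effective error $O(n(\log n)^{3/4})$, uniformly in all four parameters. For $a>0$ we find the second term of the asymptotic. For $a=0$ we show that the error divided by $n$ has an explicit limiting distribution, and we determine its large deviations in a range reaching order $\log\log n$. The error is therefore $\Omega_\pm(n\log\log n)$, and it is $O(n\log\log n)$ outside a set of density $\exp(-(\log n)^{1/2-o(1)})$. We also obtain sharp conditions on the growth of $h$. Whether the bound $O(n\log\log n)$ holds for every $n$ is left open.
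\end{abstract}
\maketitle

\section{Introduction and statements}

Let $v_p(n!)$ be the exponent of the prime $p$ in $n!$, and let $F_n=\log(n!)$. For a set of integers $A$ and an interval $I$, define
\[
 \Psi(n!,A;I)=\sum_{\substack{p\in I\\v_p(n!)\in A}}v_p(n!)\log p .
\]
For integers $h\ge2$ and $c$, and for $0\le a<b\le1$, we study
\[
 E(n;h,c;a,b)=\Psi\bigl(n!,c+h\Z;(n^a,n^b]\bigr)-\frac{b-a}{h}F_n .
\]
Ma \cite[Theorem~1.1]{Ma} proved that $E=o(n\log n)$ when $h,c,a,b$ are fixed, as conjectured by Berend and Harmse \cite[Conjecture~5.1]{BH}. That theorem has no rate and allows none of the parameters to vary. Our first result removes both restrictions.

\begin{theorem}[Uniform error term]\label{thm:main}
For all $n\ge2$, $h\ge2$, $c\in\Z$ and $0\le a<b\le1$,
\[
 E(n;h,c;a,b)\ll n(\log n)^{3/4},
\]
with an absolute and effectively computable constant.
\end{theorem}

This error is due to the small primes. For the others there is a finer formula, whose main term is
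\[
 \cM(y,z)=\int_y^z\lfloor n/t\rfloor\,\one_{\lfloor n/t\rfloor\equiv c\ (\mathrm{mod}\ h)}\,dt .
\]

\begin{theorem}[Away from the small primes]\label{thm:large}
There are absolute constants $C_0,\kappa>0$ with the following property. If $B>0$, $n\ge2$, $h\ge2$, $c\in\Z$ and $\exp(C_0(\log n)^{3/4})\le y<z\le n$, then
\[
 \Psi\bigl(n!,c+h\Z;(y,z]\bigr)=\cM(y,z)
 +O_B\left(\frac{\cM(y,z)+n/h}{(\log n)^B}
 +n\exp\Bigl(-\kappa\frac{(\log y)^3}{(\log n)^2}\Bigr)\right).
\]
\end{theorem}

Write $\psi=\Gamma'/\Gamma$, and let $\gamma$ be Euler's constant.

\begin{corollary}[Second term and range of the modulus]\label{cor:sharp}
Fix $0<a<b\le1$ and let $n\to\infty$.
\begin{enumerate}
\item[(i)] For fixed $h\ge2$, $1\le c\le h$ and $B>0$,
\[
 E(n;h,c;a,b)=\frac nh\Bigl(b-a-\one_{b=1}\bigl(\log h+\psi(\tfrac{c+1}h)\bigr)\Bigr)+O\Bigl(\frac n{(\log n)^B}\Bigr).
\]
\item[(ii)] Let $h=h(n)\le n^{\kappa a^3}$. Then $\max_c|E(n;h,c;a,b)|=o(F_n/h)$ if and only if $h=o(n^{1-b}\log n)$.
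\item[(iii)] Let $h=h(n)$ be arbitrary. Then $\sum_{c\bmod h}|E(n;h,c;0,1)|=o(F_n)$ if and only if $\log h=o(\log n)$.
\end{enumerate}
\end{corollary}

When $a=0$ there is no second term of this kind, because the error fluctuates. In view of (i) it is enough to describe the case $b=1$. Put $D(n)=D(n;h,c)=E(n;h,c;0,1)/n$, and let $\PN$ and $\EN$ refer to an integer $n$ chosen uniformly from $[N,2N)$.

\begin{theorem}[Fluctuations]\label{thm:fluct}
Let $N\to\infty$ through the integers.
\begin{enumerate}
\item[(i)] We have $\EN\max_c|D(n;h,c)|^2\ll1$, uniformly in $h$. For $h=h(N)$, the relation $\max_c|E(n;h,c;0,1)|=o(F_n/h)$ holds for almost all $n\in[N,2N)$ if and only if $h=o(\log N)$.
\item[(ii)] For fixed $h$ and $1\le c\le h$, the variable $D(n)$ converges in distribution to
\[
 \beta+\sum_p\frac{\log p}{p-1}\Bigl(\xi_p-\frac1h\Bigr),\qquad
 \beta=\frac{1-\gamma-\log h-\psi(\frac{c+1}h)}h,
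\]
where the $\xi_p\in\{0,1\}$ are independent with mean $1/h$.
\item[(iii)] For fixed $h$, $c$ and $0<\tau<1/2$, each of
\[
 \PN\Bigl(D(n)>\tau\,\frac{h-1}h\log\log N\Bigr),\qquad
 \PN\Bigl(D(n)<-\frac\tau h\log\log N\Bigr)
\]
equals $\exp\bigl(-(\log N)^{\tau+o(1)}\bigr)$.
\end{enumerate}
\end{theorem}

By (iii), the factor $(\log n)^{3/4}$ in Theorem~\ref{thm:main} cannot be replaced by $o(\log\log n)$. For fixed $h$ it can be replaced by $\log\log n$ for all but $N\exp(-(\log N)^{1/2-o(1)})$ of the integers in $[N,2N)$. We expect that there are no exceptions, but we have not proved this.

Sections~\ref{sec:derivative}--\ref{sec:completion} follow the plan of \cite{Ma}: a derivative test, Vaughan's identity, and Fourier approximation of a step function. Here, however, the number $r$ of terms in Legendre's formula may be as large as a multiple of $(\log n)^{1/4}$, and the argument has to lose no more than $C^r$. Exponential sums over primes with several reciprocal powers in the phase were estimated by Sander \cite{Sa92,Sa95}. He obtained the error $O((\log n)^{5/6+\varepsilon})$ for the sum of $(\log p)/p$ over $p\le n$ with $\{n/p\}>1/2$ \cite{Sa94}. Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT} used Vinogradov's method to treat boundedly many of the fractional parts $\{n/p^j\}$ for $\log p\ge(\log n)^{2/3+\varepsilon}$. Proposition~\ref{prop:prime} is a variant of these estimates with explicit dependence on $r$. Lemma~\ref{lem:cross} uses the hyperbolic cross truncation from approximation theory.

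For a fixed set of primes and varying $n$, joint equidistribution of the $v_p(n!)$ in residue classes was proved by Berend and Kolesnik \cite{BK}, after Luca and St\u anic\u a \cite{LS}. We need a version with many primes, and prove it by the correlation method of B\'esineau \cite{Be} and Kim \cite{Kim}. The comparison with a random series in Theorem~\ref{thm:fluct} is modelled on the study of $L(1,\chi)$, as in \cite{GS}.

Throughout, $\ep(t)=\exp(2\pi it)$ and $\|t\|$ is the distance from $t$ to $\Z$. We abbreviate $v_p(n!)$ to $v_p$. The letter $C$ denotes an absolute constant that may change from line to line. All constants are effective, and we may assume that $n$ and $N$ are large.

\section{A derivative estimate of growing order}\label{sec:derivative}

We quote two results. In both, $g$ is real and smooth on an interval $I\subseteq[M,2M]$, where $M\ge2$. For $F>0$ and $\alpha\ge1$, consider the condition
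\begin{equation}\label{eq:size}
 \alpha^{-d^3}F\le\frac{x^d}{d!}|g^{(d)}(x)|\le\alpha^{d^3}F\qquad(x\in I).
\end{equation}
The first result is Vinogradov's estimate \cite[Theorem~8.25]{IK}, in the form given in \cite[Section~4]{MRSTT}. Suppose that $F\ge M^4$, that \eqref{eq:size} holds for $1\le d\le10\lceil\log F/\log M\rceil+1$, and that $\log\alpha<10^{-3}(\log M)^3/(\log F)^2$. Then, with an absolute constant,
\begin{equation}\label{eq:vinogradov}
 \sum_{m\in I}\ep(g(m))\ll\alpha M\exp\Bigl(-2^{-18}\frac{(\log M)^3}{(\log F)^2}\Bigr).
\end{equation}
The condition on $\log\alpha$ can be dropped, since \eqref{eq:vinogradov} is trivial when it fails.

The second is van der Corput's fifth derivative test, in the form of Arias de Reyna \cite{AdR}. If $I$ has length $Y\ge6$ and $0<\lambda_1\le|g^{(5)}|\le\lambda_2$ on $I$, then
\begin{equation}\label{eq:vdc}
 \sum_{m\in I}\ep(g(m))\ll 1+Y\Bigl(\frac{\lambda_2}{\lambda_1Y}\Bigr)^{1/16}
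 +Y\Bigl(\frac{\lambda_2^2}{\lambda_1}\Bigr)^{1/30}+Y(\lambda_1Y^5)^{-1/16}.
\end{equation}

\begin{lemma}\label{lem:derivative}
Suppose that $2\le M\le n$ and $0<F\le n^4$, and that \eqref{eq:size} holds for $1\le d\le51\log n/\log M$. Then
\[
 \sum_{m\in I}\ep(g(m))\ll\alpha^{16}M\left(F^{-1/16}+\exp\Bigl(-2^{-22}\frac{(\log M)^3}{(\log n)^2}\Bigr)\right).
\]
\end{lemma}
\begin{proof}
For $F\ge M^4$ this follows from \eqref{eq:vinogradov}. For $F<M^4$ we may assume $Y\ge6$ and use \eqref{eq:vdc} with $\lambda_1\asymp\alpha^{-125}FM^{-5}$ and $\lambda_2\asymp\alpha^{125}FM^{-5}$. Every power of $Y$ in \eqref{eq:vdc} is positive and $Y\le M$. The sum is therefore $\ll\alpha^{16}M(M^{-1/30}+F^{-1/16})$, which suffices because $M\le n$.
\end{proof}

\section{Long reciprocal phases on primes}\label{sec:primes}

In this section $(\log n)^{3/4}\le\log P\le\frac34\log n$, and
\[
 R=\frac{\log n}{\log P},\qquad \sigma=\sigma(P)=\frac{(\log P)^3}{(\log n)^2},\qquad \eta_1=2^{-29}.
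\]
Note that $1\le R\le\log P$ and $(\log n)^{1/4}\le\sigma\le\log P$.

\begin{proposition}[Prime phases]\label{prop:prime}
Let $1\le j_0\le r\le R$. Let $t_{j_0},\dots,t_r$ be real numbers of absolute value at most $P^{1/4}$, with $|t_{j_0}|\ge P^{-1/4}$. Put
\[
 f(x)=n\sum_{j=j_0}^rt_jx^{-j},\qquad T=|t_{j_0}|\,nP^{-j_0}.
\]
Then, for every interval $I\subseteq(P,2P]$ and with an absolute constant,
\[
 \sum_{p\in I}(\log p)\,\ep(f(p))\ll e^{23R}P(\log P)^2\bigl(T^{-1/32}+e^{-\eta_1\sigma}\bigr).
\]
\end{proposition}
\begin{proof}
We may assume that $t_{j_0}>0$ and $T\ge1$. Also $T\le n$. Let $f_0=f$, $f_1(x)=-xf'(x)$ and $\alpha=4^{R+1}$, so that $\alpha^{16}\ll e^{23R}$. We claim that
\begin{equation}\label{eq:dominant}
 \alpha^{-d}T\le(-1)^d\frac{x^d}{d!}f_i^{(d)}(x)\le\alpha^dT
\end{equation}
for $i\in\{0,1\}$, $P<x\le2P$ and $1\le d\le204R$. The middle expression equals
\[
 n\sum_{j=j_0}^rt_j\,j^i\binom{j+d-1}{d}x^{-j}.
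\]
Passing from $j$ to $j+1$ multiplies the factor after $t_j$ by at most $2(d+1)/P\le P^{-3/4}$. Since $|t_j/t_{j_0}|\le P^{1/2}$, the terms with $j>j_0$ together amount to at most half of the first term. The first term lies between $2^{-R}T$ and $R^{d+1}T$, because $\binom{j+d-1}d\le j^d$. As $\alpha\ge4R^2$, this proves \eqref{eq:dominant}.

Prime powers contribute $O(P^{1/2}\log P)$, so it is enough to bound $\sum_{m\in I}\Lambda(m)\ep(f(m))$. With $U=P^{1/4}$, Vaughan's identity on $(P,2P]$ reads
\[
 \Lambda=\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*\Lambda_{>U}*1.
\]
After partial summation, the first two terms contribute
\[
 \ll\log P\sum_{q\le P^{1/2}}\max_{I'\subseteq(P/q,2P/q]}\Bigl|\sum_{m\in I'}\ep(f(qm))\Bigr|,
\]
where $I'$ runs over intervals. By \eqref{eq:dominant}, Lemma~\ref{lem:derivative} applies to $m\mapsto f(qm)$ with $M=P/q$ and $F=T$. The Type~I contribution is thus
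$\ll\alpha^{16}P(\log P)^2(T^{-1/16}+e^{-2\eta_1\sigma})$.

The third term splits into $O(\log P)$ sums
\[
 \Sigma=\sum_{\substack{M<m\le2M,\ L<\ell\le2L\\m\ell\in I}}\mu(m)\,b_\ell\,\ep(f(m\ell)),
\]
with $M,L\ge U$, $ML\asymp P$ and $0\le b_\ell\le\log\ell$. Let $I(\ell_1,\ell_2)$ be the interval of real $m\in(M,2M]$ for which $m\ell_1,m\ell_2\in I$. Cauchy's inequality gives
\[
 |\Sigma|^2\ll M(\log P)^2\sum_{L<\ell_1\le\ell_2\le2L}\Bigl|\sum_{m\in I(\ell_1,\ell_2)}\ep\bigl(f(m\ell_1)-f(m\ell_2)\bigr)\Bigr|.
\]
For $\ell_1<\ell_2$ we have
\[
 f(m\ell_1)-f(m\ell_2)=\int_{\ell_1}^{\ell_2}f_1(m\ell)\,\frac{d\ell}\ell,
\]
and $m\ell\in(P,2P]$ throughout the integral. Differentiating under the integral sign and using \eqref{eq:dominant}, we see that Lemma~\ref{lem:derivative} applies with $F=T\log(\ell_2/\ell_1)$. Since $\log(\ell_2/\ell_1)\ge(\ell_2-\ell_1)/(2L)$, the sum of $F^{-1/16}$ over these pairs is $O(L^2T^{-1/16})$. Adding the diagonal, we obtain
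\[
 |\Sigma|^2\ll\alpha^{16}(ML)^2(\log P)^2\bigl(T^{-1/16}+e^{-2\eta_1\sigma}+L^{-1}\bigr).
\]
Finally $L^{-1}\le P^{-1/4}\le e^{-2\eta_1\sigma}$, and the proposition follows.
\end{proof}

\section{The step function in growing dimension}\label{sec:fourier}

For $|\theta|\le1/2$ let $\phi(x)=\ep(-\theta\{x\})$. This function has period one, and
\begin{equation}\label{eq:floor}
 \ep(\theta\lfloor x\rfloor)=\ep(\theta x)\,\phi(x).
\end{equation}
We decompose it according to the distance from its jump. Put
\[
 \Delta_0=1,\qquad\Delta_i(x)=\max(0,1-2^i\|x\|)\quad(i\ge1),\qquad\omega_i=\Delta_i-\Delta_{i+1}.
\]
Then $\omega_i\ge0$ and $\int_0^1\omega_i=2^{-i-1}$. The sum $\sum_{i\ge0}\omega_i$ equals $1$ off $\Z$ and $0$ on $\Z$.

Let $u$ be $\omega_i$ or $\phi\omega_i$. Since $\omega_i(0)=0$, the function $u$ is Lipschitz on $\mathbb R/\Z$ with constant $O(2^i)$. It is bounded by $1$ and supported on $\|x\|\le2^{-i}$. By Cauchy's inequality and Parseval's identity,
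\begin{equation}\label{eq:wiener}
 \sum_{t\in\Z}|\widehat u(t)|\,(1+2^{-i}|t|)^{1/4}
 \ll2^{i/2}\bigl(\|u\|_2+2^{-i}\|u'\|_2\bigr)\ll1,
\end{equation}
uniformly in $i$ and $\theta$.

\begin{lemma}\label{lem:cross}
For integers $r,J\ge1$ there are continuous functions $Q,H$ on $(\mathbb R/\Z)^r$ such that
\[
 \Bigl|\prod_{j=1}^r\phi(x_j)-Q(\mathbf x)\Bigr|\le H(\mathbf x)\quad\text{for every }\mathbf x,\qquad
 \int H\le2^{r-J/2},
\]
and
\[
 \sum_{\mathbf t\in\Z^r}\bigl(|\widehat Q(\mathbf t)|+|\widehat H(\mathbf t)|\bigr)\bigl(1+2^{-J}|\mathbf t|_\infty\bigr)^{1/4}\le C^r2^J .
\]
\end{lemma}
\begin{proof}
Let
\[
 W(\mathbf x)=\sum_{i_1+\dots+i_r<J}\ \prod_{j=1}^r\omega_{i_j}(x_j),\qquad
 Q=W\prod_{j=1}^r\phi(x_j),\qquad H=1-W.
\]
The first assertion holds because $0\le W\le1$ and $|\phi|=1$. Next,
\[
 \int H=\sum_{i_1+\dots+i_r\ge J}\ \prod_j2^{-i_j-1}
 \le2^{-J/2}\Bigl(\sum_{i\ge0}2^{-i/2-1}\Bigr)^r\le2^{r-J/2}.
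\]
The sum defining $W$ has at most $2^J(\sum_{i\ge0}2^{-i})^r=2^{J+r}$ terms. For each of them $1+2^{-J}|\mathbf t|_\infty\le\prod_j(1+2^{-i_j}|t_j|)$, so the last assertion follows from \eqref{eq:wiener}.
\end{proof}

\begin{proposition}\label{prop:character}
There are absolute constants $C_0\ge1$ and $0<\eta_2<1/4$ with the following property. If $C_0(\log n)^{3/4}\le\log P\le\frac34\log n$ and $P^{-1/4}\le|\theta|\le1/2$, then for every interval $I\subseteq(P,2P]$,
\[
 \sum_{p\in I}(\log p)\,\ep(\theta v_p)\ll Pe^{-\eta_2\sigma}.
\]
\end{proposition}
\begin{proof}
Put $Z=e^{\eta_1\sigma/2}$, and let $r$ be the largest integer with $nP^{-r}\ge Z$. Since $n/P\ge P^{1/3}\ge Z$, we have $1\le r\le R$. For $p>P$ we have $n/p^{r+1}<Z$ and $n/p^{r+2}<1$. Write $\mathbf x_p=(n/p,\dots,n/p^r)$. By Legendre's formula, \eqref{eq:floor} and Lemma~\ref{lem:cross},
\begin{equation}\label{eq:split}
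 \ep(\theta v_p)=\ep\Bigl(\theta\Bigl\lfloor\frac n{p^{r+1}}\Bigr\rfloor\Bigr)\,
 \ep\Bigl(\theta\sum_{j\le r}\frac n{p^j}\Bigr)Q(\mathbf x_p)+O\bigl(H(\mathbf x_p)\bigr),
\end{equation}
where $J$ will be chosen below. We expand $Q$ and $H$ in their absolutely convergent Fourier series. The coefficients with $|\mathbf t|_\infty>P^{1/4}-1$ have total absolute value
$\ll C^r2^{5J/4}P^{-1/16}\le C^R4^Je^{-\eta_1\sigma}$,
and we treat these frequencies trivially.

For the first term of \eqref{eq:split}, cut $I$ into at most $Z+1$ intervals on which $\lfloor n/p^{r+1}\rfloor$ is constant. The frequency $\mathbf t$ produces the phase $n\sum_{j\le r}(t_j+\theta)x^{-j}$. As $|t_1+\theta|\ge|\theta|$, Proposition~\ref{prop:prime} applies with $j_0=1$ and $T\ge P^{1/12}$. The first term therefore contributes
\[
 \ll Z\,C^R4^JP(\log P)^2e^{-\eta_1\sigma}.
\]

In the error term of \eqref{eq:split}, the zero frequency contributes $O(2^{R-J/2}P)$. For each remaining frequency, Proposition~\ref{prop:prime} applies with $j_0$ the least index for which $t_{j_0}\ne0$, and then $T\ge nP^{-r}\ge Z$. Altogether,
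\[
 \sum_{p\in I}(\log p)\,\ep(\theta v_p)\ll C^RP(\log P)^2\bigl(2^{-J/2}+4^Je^{-\eta_1\sigma/64}\bigr).
\]
Choose $J$ with $2^J\asymp e^{\eta_1\sigma/160}$. The bracket is then $O(e^{-\eta_1\sigma/320})$. Now
\begin{equation}\label{eq:threshold}
 \frac R\sigma=\frac{(\log n)^3}{(\log P)^4}\le C_0^{-4},
\end{equation}
so $C^R\le e^{\eta_1\sigma/1000}$ if $C_0$ is large enough. Also $(\log P)^2\ll e^{\eta_1\sigma/1000}$, because $\sigma\ge(\log n)^{1/4}$. We may take $\eta_2=\eta_1/1000$.
\end{proof}

\section{Completion of the uniform theorems}\label{sec:completion}

Let $\Theta$ be the set of nonzero elements of $h^{-1}\Z\cap(-1/2,1/2]$, and put
\begin{equation}\label{eq:X}
 X_p=\one_{v_p\equiv c\ (\mathrm{mod}\ h)}-\frac1h=\frac1h\sum_{\theta\in\Theta}\ep\bigl(\theta(v_p-c)\bigr).
\end{equation}
Whatever the size of $h$, at most $2hP^{-1/4}$ elements of $\Theta$ satisfy $|\theta|<P^{-1/4}$.

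We need two evaluations of $\cM$. The substitution $u=n/t$ gives
\[
 \cM(y,z)=n\int_{n/z}^{n/y}\one_{\lfloor u\rfloor\equiv c\ (\mathrm{mod}\ h)}\frac{du}u+O(z).
\]
The function $\one_{\lfloor u\rfloor\equiv c}-1/h$ has a primitive bounded by $1$. Integrating by parts, we get
\begin{equation}\label{eq:M1}
 \cM(y,z)=\frac nh\log\frac zy+O(z)\qquad(1\le y<z\le n),
\end{equation}
uniformly in $h$ and $c$. The interval $(n/(k+1),n/k]$ contributes $n/(k+1)$ to $\cM$ when $k\equiv c$. Hence, for $1\le c\le h$,
\begin{equation}\label{eq:M2}
\begin{split}
 \cM(y,n)&=\sum_{\substack{1\le k\le n/y\\k\equiv c\ (\mathrm{mod}\ h)}}\frac n{k+1}+O(y)\\
 &=\frac nh\Bigl(\log\frac n{hy}-\psi\Bigl(\frac{c+1}h\Bigr)\Bigr)+O_h(y).
\end{split}
\end{equation}

We also use the prime number theorem in short intervals, due to Huxley \cite{Hu}; see also \cite{Ra}. For $x^{3/5}\le Y\le x$ it gives
\begin{equation}\label{eq:huxley}
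 \sum_{x<p\le x+Y}\log p=Y+O_B\bigl(Y(\log x)^{-B}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $\kappa=\eta_2/2$. Since $\sigma(y)\le\log y\le\log n$, errors of size $n^{3/4}+n/y$ are acceptable. By additivity we may assume that $z\le n^{3/4}$ or $y\ge n^{3/4}$.

Suppose that $z\le n^{3/4}$, and let $y\le P<z$. Apply Proposition~\ref{prop:character} to the terms of \eqref{eq:X} with $|\theta|\ge P^{-1/4}$, and the trivial bound to the rest. This gives
$\sum_{p\in I}X_p\log p\ll Pe^{-\eta_2\sigma(P)}$
for every interval $I\subseteq(P,2P]$, uniformly in $h$. The weight $v_p$ is nonincreasing in $p$ and at most $2n/P$. Partial summation and a dyadic decomposition therefore yield
\[
 \sum_{y<p\le z}X_pv_p\log p\ll n(\log n)e^{-\eta_2\sigma(y)}\ll ne^{-\kappa\sigma(y)}.
\]
Since $v_p=n/p+O(1+n/p^2)$, the prime number theorem gives
\[
 \frac1h\sum_{y<p\le z}v_p\log p=\frac nh\log\frac zy+O_B\Bigl(\frac n{h(\log n)^B}+z+\frac ny\Bigr).
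\]
Adding these two formulas and using \eqref{eq:M1} settles this case.

Suppose that $y\ge n^{3/4}$. Then $v_p=k$ for $p$ in $I_k=(n/(k+1),n/k]\cap(y,z]$, and only $1\le k\le n^{1/4}$ occur. If $I_k$ is the whole of $(n/(k+1),n/k]$ and has left endpoint $x$, its length is $x/k\ge x^{2/3}$. So \eqref{eq:huxley} applies to every nonempty $I_k$, except possibly the first and the last. Summing over $k\equiv c$ with weight $k$ gives $\cM(y,z)(1+O_B((\log n)^{-B}))$. An interval too short for \eqref{eq:huxley} causes an error $\ll k(n/k)^{3/5}\log n\le n^{7/10}\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y_0=\exp(C_0(\log n)^{3/4})$. The primes $p\le y_0$ have total mass at most
\[
 n\sum_{p\le y_0}\frac{\log p}{p-1}\ll n\log y_0 .
\]
If $n^b\le y_0$, both terms in the definition of $E$ are $O(n\log y_0)$. Otherwise apply Theorem~\ref{thm:large} with $B=1$, $y=\max(n^a,y_0)$ and $z=n^b$. Then use \eqref{eq:M1} and $F_n=n\log n+O(n)$.
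\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Part (i) follows from Theorem~\ref{thm:large}, \eqref{eq:M1}, \eqref{eq:M2} and the formula $F_n=n\log n-n+O(\log n)$.

For (ii), Theorem~\ref{thm:large} gives
\[
 \Psi\bigl(n!,c+h\Z;(n^a,n^b]\bigr)=(1+o(1))\cM(n^a,n^b)+O(n/h),
\]
so the condition is sufficient by \eqref{eq:M1}. Conversely, suppose that $h\ge\varepsilon n^{1-b}\log n$ along a subsequence, and take $c=\lceil n^{1-b}\rceil$. The interval $(n/(c+1),n/c]$ contributes
\[
 \frac n{c+1}\ge\frac{n^b}3\ge\frac\varepsilon3\cdot\frac{n\log n}h
\]
to $\cM(n^a,n^b)$. If $h\le n^{1-b}(\log n)^2$, then by \eqref{eq:M1} the interval $(n^a,n/(c+h)]$ contributes a further $(b-a+o(1))F_n/h$. If $h$ is larger, then $n^b/3$ alone is $\gg(\log n)F_n/h$. In both cases $E\ne o(F_n/h)$.

For (iii), recall from Mertens' estimate that the primes in any fixed band $(n^s,n^t]$ have total mass $(t-s+o(1))F_n$. If $\log h=o(\log n)$, then (ii) applies to $(n^\varepsilon,n^{1-\varepsilon}]$ for each fixed $0<\varepsilon<1/2$. The sum in (iii) is then at most $(4\varepsilon+o(1))F_n$. If instead $h\ge n^{2\varepsilon}$ along a subsequence, the primes $p\le n^\varepsilon$ put mass $(\varepsilon+o(1))F_n$ into at most $n^\varepsilon\le hn^{-\varepsilon}$ classes. The sum is then at least $(\varepsilon+o(1))F_n$.
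\end{proof}

\section{The contribution of the small primes}\label{sec:small}

Let $N\le n<2N$, and put
\[
 \cL=\log N,\qquad y_1=\exp(\cL^{4/5}),\qquad w_p=\frac{\log p}{p-1},\qquad
 S(y,z)=\sum_{y<p\le z}w_pX_p .
\]
We have $v_p\log p=nw_p+O(\log n)$ and $\sum_{p\le y}w_p=\log y-\gamma+o(1)$. Apply Theorem~\ref{thm:large} to $(y_1,n]$, and use \eqref{eq:M1} or \eqref{eq:M2}. This gives
\begin{align}
 D(n)&=S(1,y_1)+O(1)&&\text{uniformly in $h$ and $c$},\label{eq:D1}\\
 D(n)&=S(1,y_1)+\beta+o(1)&&\text{for fixed $h$ and $1\le c\le h$}.\label{eq:D2}
\end{align}

\begin{lemma}[Mean square]\label{lem:square}
Uniformly for $h\ge2$ and $1\le y<z\le y_1$, we have $\EN\max_c|S(y,z)|^2\ll y^{-1/5}$.
\end{lemma}
\begin{proof}
Let $I\subseteq(P,2P]$ be an interval, where $P\le y_1$ is large. Note that $\sum_{p\in I}w_p\ll1$. By \eqref{eq:X}, the remark after it, and the triangle inequality in $L^2$, it suffices to prove that
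\begin{equation}\label{eq:L2}
 \Bigl(\EN\Bigl|\sum_{p\in I}w_p\,\ep(\theta v_p)\Bigr|^2\Bigr)^{1/2}\ll P^{-1/10}
 \qquad(P^{-1/4}\le|\theta|\le1/2).
\end{equation}
Put $V_p(x)=\sum_{j\ge1}\lfloor x/p^j\rfloor=v_p(\lfloor x\rfloor!)$. We may replace $\EN$ by the mean over real $x\in[N,2N)$, and we cut this range into equal blocks of length $Y\asymp P^{3/2}$.

The function $V_p(x)-\lfloor x/p\rfloor$ is constant on each block that contains no multiple of $p^2$. The other blocks form a proportion $O(P^{-1/2})$. Choose $J$ with $2^J\asymp P^{1/2}$, and let $\phi^*=\phi\sum_{i<J}\omega_i=\phi(1-\Delta_J)$. By \eqref{eq:floor}, up to an error of $L^2$ norm $O(P^{-1/4})$,
\[
 \ep(\theta V_p(x))=a_p(x)\,\ep(\theta x/p)\,\phi^*(x/p),
\]
where $|a_p|=1$ and $a_p$ is constant on each block. By \eqref{eq:wiener}, the Fourier coefficients of $\phi^*$ have total absolute value $O(\log P)$.

For each $t\in\Z$, the frequencies $(t+\theta)/p$ with $p\in I$ are separated by at least $|\theta|/(4P^2)\gg P^{-9/4}$. The mean value theorem of Montgomery and Vaughan \cite{MV} says that $\delta$-separated real frequencies $\lambda_p$ satisfy
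\[
 \int_{x_0}^{x_0+Y}\Bigl|\sum_pb_p\,\ep(\lambda_px)\Bigr|^2dx\ll(Y+\delta^{-1})\sum_p|b_p|^2 .
\]
So on each block, $\sum_{p\in I}w_pa_p\,\ep((t+\theta)x/p)$ has mean square $\ll P^{3/4}\sum_{p\in I}w_p^2\ll P^{-1/4}\log P$. Summing over $t$ bounds the left side of \eqref{eq:L2} by $O(P^{-1/8}(\log P)^2)$.
\end{proof}

In the next two lemmas $h$ is fixed, and constants may depend on it.

\begin{lemma}[Many primes at once]\label{lem:joint}
There is $\eta=\eta(h)>0$ such that, for distinct primes $p_1,\dots,p_k\le w$ and $\theta_1,\dots,\theta_k\in h^{-1}\Z\setminus\Z$, with $k\ge1$,
\[
 \EN\,\ep\Bigl(\sum_{i\le k}\theta_iv_{p_i}(n!)\Bigr)\ll k\exp\Bigl(-\frac{\eta\cL}{k\log w}\Bigr).
\]
\end{lemma}
\begin{proof}
We may assume that $\cL\ge100k\log w$. Let $U=\lfloor N^{1/(8k)}\rfloor$, so that $U\ge w^{12}$. Let $q_i=p_i^{\lambda_i}$ be the least power of $p_i$ exceeding $U^2$. Then $q_1\cdots q_k\le N^{3/8}$. Writing $G(n)$ for the exponential in the statement, van der Corput's inequality gives
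\[
 |\EN G|^2\ll\frac1U\sum_{0\le u<U}\bigl|\EN G(n+u)\overline{G(n)}\bigr|+\frac UN .
\]
By Kummer's theorem, $v_{p_i}((n+u)!)-v_{p_i}(n!)-v_{p_i}(u!)$ is the number of carries in the addition of $n$ and $u$ in base $p_i$. Let $K_i(n,u)$ count the carries out of the first $\lambda_i$ positions. It depends on $n$ only modulo $q_i$. There are no other carries unless $(n\bmod q_i)+u\ge q_i$, which has probability $O(1/U)$. By the Chinese remainder theorem,
\begin{equation}\label{eq:corr}
 |\EN G|^2\ll\frac1U\sum_{0\le u<U}|\rho(u)|+\frac kU,\qquad
 \rho(u)=\frac1{q_1}\sum_{m\bmod q_1}\ep\bigl(\theta_1K_1(m,u)\bigr).
\end{equation}

Write $p=p_1$ and $\theta=\theta_1$, and let $u_0,u_1,\dots$ be the digits of $u$ in base $p$. If the digit of $u$ is $d$ and the incoming carry is $\epsilon\in\{0,1\}$, then a uniform digit of $m$ produces a carry with probability $(d+\epsilon)/p$. Define $2\times2$ matrices by
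\[
 A(d)_{\epsilon,0}=1-\frac{d+\epsilon}p,\qquad A(d)_{\epsilon,1}=\ep(\theta)\frac{d+\epsilon}p .
\]
Then $\rho(u)$ is the sum of the entries in row $0$ of $A(u_0)\cdots A(u_{\lambda_1-1})$. We use the maximum absolute row sum as a norm. It is submultiplicative, and each $A(d)$ has norm $1$.

Call a triple of digits $(d,d',d'')$ good if $d$, $d'+1$ and $d''+1$ lie in $[p/4,3p/4]$. This interval contains at least $\lfloor p/2\rfloor\ge p/3$ integers, all in $[1,p-1]$. So at least $1/27$ of all triples are good. For a good triple and either value of $\epsilon$, the carry sequences
\[
 \epsilon\to1\to1\to0,\qquad\epsilon\to1\to0\to0
\]
each have probability at least $1/64$. They contribute to the same entry of $A(d)A(d')A(d'')$, with phases $\ep(2\theta)$ and $\ep(\theta)$. This product therefore has norm at most
\[
 1-\frac{2-|1+\ep(\theta)|}{64}\le1-\delta,\qquad\delta=\frac{1-\cos(\pi/h)}{32}.
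\]
Let $s=\lfloor\log U/(3\log p)\rfloor$, so that $p^{3s}\le U$ and $s\gg\cL/(k\log w)$. Group the first $3s$ digits of $u$ into triples and average over $u$ modulo $p^{3s}$. The mean of $|\rho(u)|$ in \eqref{eq:corr} is then at most $2(1-\delta/27)^s$, which proves the lemma.
\end{proof}

\begin{lemma}[Tail]\label{lem:tail}
For fixed $0<\tau<1/2$, we have $\PN\bigl(|S(\cL^\tau,y_1)|>1\bigr)\le\exp(-\cL^{\tau-o(1)})$.
\end{lemma}
\begin{proof}
Let $y_2=\exp(\cL^\tau)$. By Lemma~\ref{lem:square}, $|S(y_2,y_1)|>1/2$ with probability $O(y_2^{-1/5})$. Partition $(\cL^\tau,y_2]$ into $O(\log\cL)$ intervals $(P,P']$ with $P'\le P^2$, and fix $0<\varepsilon<\tau$. It suffices to show that, for each of these intervals,
\begin{equation}\label{eq:block}
 \PN\bigl(|S(P,P')|>(\log\cL)^{-2}\bigr)\ll\exp(-\varepsilon\cL^{\tau-\varepsilon}).
\end{equation}

Take $k=\lceil\cL^{\tau-\varepsilon}/\log P\rceil$, so that $k\log P\le2\cL^\tau$. By \eqref{eq:X}, $S(P,P')^{2k}$ is a linear combination of constants and of exponentials as in Lemma~\ref{lem:joint}. Each exponential involves at most $2k$ primes, all at most $P^2$, and the coefficients have total absolute value at most $\cL^{2k}$. The sum of the constant terms is the $2k$th moment of $\sum_{P<p\le P'}w_p(\xi_p-1/h)$. By Hoeffding's inequality this moment is at most $(Ck\sum_{p>P}w_p^2)^k$. Hence
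\[
 \EN S(P,P')^{2k}\le\Bigl(\frac{Ck\log P}P\Bigr)^k+O\bigl(k\cL^{2k}\exp(-\eta\cL^{1-\tau}/8)\bigr).
\]
Since $P\ge\cL^\tau$ and $\tau<1/2$, we have $k\log P\le\cL^{\tau-\varepsilon}+\log P\ll P^{1-2\varepsilon}$. By Markov's inequality, the probability in \eqref{eq:block} is at most
\[
 P^{-\varepsilon k}+\exp\bigl(O(\cL^\tau\log\cL)-\eta\cL^{1-\tau}/8\bigr)
\]
for large $N$. This proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
(i) The mean square bound follows from \eqref{eq:D1} and Lemma~\ref{lem:square}. By Chebyshev's inequality, it shows that $h=o(\log N)$ is sufficient. Conversely, suppose that $h\ge\varepsilon\cL$ along a subsequence, where $0<\varepsilon<1$. For any $n\in[N,2N)$ take $c=v_2(n!)$. The prime $2$ gives this class the mass $(\log2+o(1))n\ge(\varepsilon/2)F_n/h$. If $h\le\cL^2$, Corollary~\ref{cor:sharp}(ii) with $a=1-b=\varepsilon/8$ gives it a further $(1-\varepsilon/4+o(1))F_n/h$. If $h>\cL^2$, the prime $2$ alone gives $\gg\cL F_n/h$. So the relation fails for every such $n$.

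(ii) Lemma~\ref{lem:joint} and Fourier inversion show that, for any prescribed classes $c_p$,
\begin{equation}\label{eq:pattern}
 \PN\bigl(v_p\equiv c_p\ (\mathrm{mod}\ h)\text{ for all }p\le y\bigr)
 =h^{-\pi(y)}+O\Bigl(y\exp\Bigl(-\frac{\eta\cL}{\pi(y)\log y}\Bigr)\Bigr).
\end{equation}
For fixed $y$, the sum $S(1,y)$ therefore converges in distribution to $\sum_{p\le y}w_p(\xi_p-1/h)$. The random series converges in $L^2$, and $\EN|S(y,y_1)|^2\ll y^{-1/5}$ uniformly in $N$. Letting $y\to\infty$ and using \eqref{eq:D2} proves (ii).

(iii) Fix $0<\varepsilon<\tau$ with $\tau+2\varepsilon<1/2$. For every $n$ we have
\begin{equation}\label{eq:extremes}
 -\frac1h\log y-O(1)\le S(1,y)\le\frac{h-1}h\log y+O(1).
\end{equation}
Take $y=\cL^{\tau-\varepsilon}$. By \eqref{eq:D1}, either event in (iii) forces $|S(y,y_1)|>1$. By Lemma~\ref{lem:tail}, its probability is at most $\exp(-\cL^{\tau-\varepsilon-o(1)})$.

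For the lower bound take $y=\cL^{\tau+\varepsilon}$ and $y'=y\cL^{\varepsilon/(2h)}$. Prescribe $c_p=c$ for all $p\le y$ in the case of the first event, and $c_p=c+1$ in the case of the second. Then $S(1,y)$ is within $O(1)$ of the corresponding extreme in \eqref{eq:extremes}. Since $\tau+\varepsilon<1/2$, formula \eqref{eq:pattern} shows that the prescribed pattern has probability at least $e^{-y}$ for large $N$. Lemma~\ref{lem:tail} gives $|S(y',y_1)|\le1$ outside an event of probability $o(e^{-y})$. Trivially,
\[
 |S(y,y')|\le\frac\varepsilon{2h}\log\cL+O(1).
\]
As $S(1,y)$ passes the threshold in (iii) by at least $(\varepsilon/h)\log\cL-O(1)$, the event in question has probability at least $\frac12\exp(-\cL^{\tau+\varepsilon})$. Finally let $\varepsilon\to0$.
\end{proof}

\section{A polynomial--factorial equation with variable exponent}\label{sec:application}

It is deduced in \cite[Section~6]{Ma} that $x^r(x+1)=n!$ has finitely many solutions for each fixed $r\ge2$. Theorem~\ref{thm:main} makes this effective and uniform in $r$.

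\begin{corollary}
The equation $x^r(x+1)=n!$ has only finitely many solutions in integers $(x,r,n)$ with $|x|\ge2$ and $r\ge2$, and they are effectively bounded.
\end{corollary}
\begin{proof}
If $p\mid x$, then $v_p(n!)=rv_p(x)$. Theorem~\ref{thm:main} with $h=r$ gives
\[
 r\log|x|\le\Psi\bigl(n!,r\Z;(1,n]\bigr)\le\tfrac12F_n+O\bigl(n(\log n)^{3/4}\bigr).
\]
On the other hand, $F_n\le(r+1)\log|x|+1\le\frac32r\log|x|+1$. Hence $F_n\ll n(\log n)^{3/4}$. This bounds $n$, and therefore $x$ and $r$.
\end{proof}

\section*{What remains open}
Theorem~\ref{thm:fluct}(iii) suggests that $D(n)\ll\log\log n$ for every $n$. If its formula persists for all $\tau<1$, one would expect the upper and lower limits of $D(n)/\log\log n$ to be $1-1/h$ and $-1/h$. We have proved that the upper limit is at least $(h-1)/(2h)$ and that the lower limit is at most $-1/(2h)$. For individual $n$, our best upper bound is $|D(n)|\ll(\log n)^{3/4}$. The exponent comes from \eqref{eq:threshold}: the saving $e^{-\eta_1\sigma}$ in Vinogradov's estimate must outweigh a constant loss for each of the roughly $R$ digits of $n$ in base $p$.

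\end{document}
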